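\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\x}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\El}{E_{\rm lost}}

\begin{document}
\title{\bf The scattering law and break-up threshold of a skyrmion pair on holes or barriers in a model Landau-Lifshitz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collins and Zakrzewski simulated two baby skyrmions meeting a hole or a barrier in a model Landau-Lifshitz equation. We derive the motion rigorously from the field equation, for large separation $d$ and an obstruction whose strength is comparable to the binding energy. For obstructions of any shape the centres obey an explicit Hamiltonian system. For the half-strip we follow the pair over any fixed number of orbital periods. On a barrier the pair contracts and speeds up. For a hole there is a sharp critical depth, proportional to $K_0(d)$. In a shallower hole the pair keeps orbiting. In a deeper one, one skyrmion runs along the edge and the other stops. The results hold for a class of finite energy solutions which we show to exist for all time. We also show that the angular momentum balance needs no extra term for the skyrmions' oscillations.
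\end{abstract}

\section{Introduction}

Much of what is known about topological solitons meeting potential obstructions comes from simulations. Piette et al \cite{PZB} treated relativistic baby skyrmions. Collins and Zakrzewski treated a pair of baby skyrmions with Landau-Lifshitz dynamics, first for a strip \cite{CZ1} and then for a half-strip \cite{CZ2}. They saw the pair contract on a barrier and break up on a deep hole, and they interpreted this through tables of binding energies. They also reported failures of the angular momentum balance, which they associated with oscillations of the skyrmions.

Such motion is usually modelled by Thiele's equation \cite{Th}. It has been applied to holes \cite{MR} and to pairs \cite{CGC}, and has recently been obtained by a projection formalism \cite{VK}, but these treatments do not control the error. The asymptotic interaction energy of two baby skyrmions was computed by Piette et al \cite{PSZ}. On the rigorous side, D\"oring and Melcher \cite{DM} studied one current-driven chiral skyrmion with damping. Motion laws have been proved for vortices, both with logarithmic interactions \cite{CJ,LX,KMMS} and with exponentially small ones \cite{GS}. We know of no proof of a motion law for interacting skyrmions in a Landau-Lifshitz equation. In this paper we prove one, and use it to solve the scattering problem of \cite{CZ2} at large separation. From the work on vortices we take the strategy of combining the evolution of a Jacobian with a Gronwall estimate for the excess energy.

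The field is a map $\phi:\mathbb R^2\to S^2$. We write $\x=(x,y)$ and $u=\phi_1+i\phi_2$, and a dot between complex numbers denotes their real inner product. After rescaling, the energy of the new baby Skyrme model with an obstruction is
\begin{equation}
E_\Gamma=\frac12\int |\nabla\phi|^2+\lambda q^2+(1+\Gamma w)|u|^2,
\qquad q=-\phi\cdot(\partial_1\phi\times\partial_2\phi).
\end{equation}
Here $\lambda>0$ is arbitrary, $|\Gamma|<1$, and $w$ is measurable with $|w|\le1$. In \cite{CZ2}, $\lambda=1$ and $w$ is the indicator function of the half-strip $S=\{x<0,\ |y|<b/2\}$. This is a barrier if $\Gamma>0$ and a hole if $\Gamma<0$.

All our fields have $\phi-e_3\in H^1$ and $q\in L^2$. The charge $Q=\frac1{4\pi}\int q$ is then an integer, and for continuous $G$ we have the degree formula \cite{BN}
\begin{equation}\label{deg}
\int G(\phi_3)\,q=2\pi Q\int_{-1}^1G .
\end{equation}
If a sequence of bounded energy converges in $L^2_{\rm loc}$, then $q$ converges weakly in $L^2$, because the components of $q\phi$ are Jacobians.

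The Landau-Lifshitz equation is
\begin{equation}\label{LL}
\partial_t\phi=-\phi\times\frac{\delta E_\Gamma}{\delta\phi}.
\end{equation}
It says that $\int(\phi\times\partial_t\phi)\cdot\zeta=dE_\Gamma[\zeta]$ for every tangent field $\zeta$. The variation of $q$ along $\zeta$ is $-\epsilon_{jk}\partial_j((\phi\times\zeta)\cdot\partial_k\phi)$. Take first $\zeta=\phi\times\eta$, and then $\zeta=X\cdot\nabla\phi$ with $X=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$. We find $\frac d{dt}\int\phi\cdot\eta=\mathcal A(\eta)$ and $\frac d{dt}\int\psi q=\mathcal B(\psi)$, where
\begin{align}
\mathcal A(\eta)&=\int(\partial_j\phi\times\phi)\cdot\partial_j\eta
+\lambda q\,\epsilon_{jk}\partial_j\eta\cdot\partial_k\phi
+(1+\Gamma w)\phi_3(\phi\times e_3)\cdot\eta,\\
\mathcal B(\psi)&=\int\partial_j\phi\cdot\partial_k\phi\,\partial_jX_k
+\frac\Gamma2\int w\,X\cdot\nabla|u|^2 .\label{B}
\end{align}
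The second law is that of Papanicolaou and Tomaras \cite{PT}. The Skyrme term and the constant part of the potential drop out of it because ${\rm div}\,X=0$.

We do not assume that the flow stays smooth. Let square brackets denote the increment over a time interval. By a \emph{solution} we mean an $L^2$-continuous path $\phi(t)$, $t\ge0$, such that $\El(t)=E_\Gamma(\phi(0))-E_\Gamma(\phi(t))\ge0$ and
\begin{align}
\Big|\Big[\int\phi\cdot\eta\Big]-\int\mathcal A(\eta)\,dt\Big|&\le C_\lambda\|\nabla\eta\|_\infty\int\El\,dt,\label{w1}\\
\Big|\Big[\int\psi q\Big]-\int\mathcal B(\psi)\,dt\Big|&\le C_\lambda\|\nabla^2\psi\|_\infty\int\El\,dt\label{w2}
\end{align}
on every interval, for all $\eta,\psi\in C_c^\infty$. The constant $C_\lambda$ is fixed and sufficiently large. This notion is modelled on admissible measure-valued solutions of the Euler equations \cite{BDS}. Regular solutions of (\ref{LL}) are included, with $\El=0$. Two auxiliary facts are proved in the appendix.

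\begin{proposition}\label{ex}
Every Lipschitz field is the initial value of a solution.
\end{proposition}

\begin{proposition}\label{hh}
The minimum $E_1$ of $E_0$ at $Q=1$ is attained exactly by the hedgehogs $\Phi_{a,\alpha}$ with $u=e^{i(\vartheta+\alpha)}\sin f(r)$ and $\phi_3=\cos f(r)$, where $(r,\vartheta)$ are polar coordinates about $a$. The profile $f$ is unique, $\Phi_{a,\alpha}$ is Lipschitz, and $\sin^2f\in W^{2,1}(\mathbb R^2)$. For some $p>0$ we have $\sin f=pK_1(r)+O(e^{-2r})$ as $r\to\infty$, and this may be differentiated.
\end{proposition}

For centres $a_i=(x_i,y_i)$ and phases $\alpha_i$ we put
\[
\Psi_{a,\alpha}=\Phi_{a_1,\alpha_1}+\Phi_{a_2,\alpha_2}-e_3,\qquad D=|a_1-a_2|,\qquad \mu=-\cos(\alpha_1-\alpha_2).
\]
The attractive channel is $\mu=1$. We define
\begin{gather}
W(D)=2\pi p^2K_0(D),\qquad U(a_i)=\frac12\int w(\x)\sin^2f(|\x-a_i|)\,d^2x,\\
\mathcal H(a)=-W(D)+\Gamma\big(U(a_1)+U(a_2)\big).
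\end{gather}
The first and second derivatives of $U$ are bounded uniformly in $w$. The initial centres $a_i^0$ are a distance $d$ apart, and we let $d\to\infty$ with
\begin{equation}
\eps=W(d),\qquad \Gamma=g\eps,\qquad \tau=\frac{\eps t}{4\pi},\qquad g\in\mathbb R\ \text{fixed}.
\end{equation}
Constants $C$ are independent of $d$, and $o(1)$ terms are uniform in time. We call the initial data \emph{prepared} if, for some phases $\alpha$,
\begin{equation}\label{prep}
\|\phi(0)-\Psi_{a^0,\alpha}\|_{2}=o(1),\qquad E_\Gamma(\phi(0))\le2E_1+\mathcal H(a^0)+o(\eps).
\end{equation}
Lemma \ref{data} shows that the superposition of hedgehogs introduced in \cite{CZ1} is prepared. We say that $\phi$ \emph{follows} the paths $a_i(t)$ if $\|\phi(t)-\Psi_{a(t),\alpha(t)}\|_{H^1}=o(1)$ for some phases $\alpha(t)$.

\begin{theorem}\label{T1}
Let $w$ be arbitrary, possibly depending on $d$, and fix $T>0$. For $0\le\tau\le T$, every solution with prepared data follows the paths
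\begin{equation}\label{ode}
4\pi\frac{dR_i}{dt}=\nabla_i^\perp\mathcal H(R),\qquad R_i(0)=a_i^0,
\end{equation}
with $\mu=1+o(1)$.
\end{theorem}

One revolution takes $\tau\simeq\pi d$, so the scattering problem requires control over much longer times than this. Sections II and III state the results on that scale. Sections IV and V establish the estimates, and Section VI proves the three theorems.

\section{Potential barrier}

In this section and the next we use the geometry of \cite{CZ2}. Thus $w$ is the indicator function of $S$, with $b$ fixed, and $a_1^0=-a_2^0=(0,d/2)$. Far from its end, $S$ produces the potential
\begin{equation}
\bar U(y)=\frac12\int_{|y'|<b/2}\sin^2f\big(|(x',y'-y)|\big)\,dx'dy' .
\end{equation}
Let $\theta$ be the polar angle of $a_1-a_2$, and put
\[
g_c=1/\max\bar U,\qquad \Lambda=1+g\big(U(a_1)+U(a_2)\big).
\]

\begin{theorem}\label{T2}
Let $g>-g_c$ and fix $T>0$. For $0\le\tau\le Td$, every solution with prepared data follows paths which satisfy, up to $o(1)$,
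\begin{equation}\label{orbit}
D=d-\log\Lambda,\qquad a_1+a_2=(\log\Lambda,0),\qquad\theta=\frac\pi2+\frac{2\tau}d .
\end{equation}
On bounded $\tau$-intervals about each passage across $S$, the passing skyrmion and its partner are respectively within $o(1)$ of
\begin{equation}\label{cross}
\Big(-\frac d2+\log\big(1+g\bar U(Y)\big),\,Y\Big),\quad\Big(\frac d2,\,-Y\Big),
\quad\text{where}\quad\frac{dY}{d\tau}=-1-g\bar U(Y).
\end{equation}
\end{theorem}

The theorem covers every barrier in our scaling. While a skyrmion is on the barrier, the separation is reduced by $\log(1+g\bar U)$ and the crossing speed is multiplied by $1+g\bar U$. These are formulae for the contraction and the speeding up seen in \cite{CZ1,CZ2}. Away from the barrier the pair returns to its original circle.

\section{Potential hole}

\subsection{Bound dynamics}

Theorem \ref{T2} also covers holes with $-g_c<g<0$. The pair now stretches and crosses more slowly, but it survives each encounter. The greatest stretch is $-\log(1-|g|/g_c)$, which diverges as $|g|\to g_c$.

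\subsection{Unbound dynamics}

For $g\le-g_c$ let $y_*$ be the largest zero of $1+g\bar U$, and put $\sigma=g\bar U'(y_*)\ge0$. By Sard's theorem, $\sigma>0$ for almost every such $g$. Let $Y$ solve the equation in (\ref{cross}) with $Y(0)=y_*+1$. It decreases to $y_*$, and the logarithm in (\ref{cross}) tends to $-\infty$.

\begin{theorem}\label{T3}
Let $g\le-g_c$. For every solution with prepared data there is a time $\tau_0=\pi d/4+o(d)$ such that the solution follows paths with these properties. They obey (\ref{orbit}) up to $\tau_0$, and they obey (\ref{cross}), with $Y=Y(\tau-\tau_0)$, for bounded $\tau-\tau_0$. If $\sigma>0$, then for every fixed $T$ and all $\tau_0\le\tau\le Td$,
\begin{equation}\label{run}
x_1=-\frac d2-\sigma(\tau-\tau_0)+o(d),\quad y_1=Y+o(1),\quad a_2=\Big(\frac d2,-Y\Big)+o(1).
\end{equation}
\end{theorem}

The pair therefore breaks up at its first encounter. One skyrmion travels parallel to the edge at height $y_*$, with speed $|\Gamma\bar U'(y_*)|/4\pi$, and the other stops. The critical depth is
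\begin{equation}\label{crit}
|\Gamma_c|\sim\frac{2\pi p^2K_0(d)}{\max\bar U}.
\end{equation}
The closest approach is fixed by $|\Gamma|\bar U(y_*)=W(d)$. This is the precise form of the binding energy estimate in \cite{CZ2}. That estimate counts the energy gained in the hole for both skyrmions, whereas only the one which enters contributes.

\section{Binding energy}

The lemmas of this section concern arbitrary sequences of fields with $d\to\infty$. Their error terms are therefore uniform when they are applied along a solution. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the real $H^1$ inner product and norm, so that
\[
E_0=\tfrac12\|u\|^2+N,\qquad N=\tfrac12\int|\nabla\phi_3|^2+\lambda q^2\ge0 .
\]
A second argument, as in $E_0(\phi;\Omega)$, restricts the integral. The set of points further than $r$ from both centres is denoted by $\Omega_r$.

\subsection{The cores}

\begin{lemma}\label{core}
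There is a $\delta_0>0$ with the following property. Suppose that $E_0(\phi)\le2E_1+o(1)$ and $\|\phi-\Psi_{a,\alpha}\|_2\le\delta_0$, with $D\to\infty$. After changing the phases and moving each centre by at most $1$, we have
\begin{equation}\label{close}
\|\phi-\Psi_{a,\alpha}\|+\|q-q_1-q_2\|_2=o(1),
\end{equation}
where $q_i$ is the charge density of $\Phi_{a_i,\alpha_i}$.
\end{lemma}

\begin{proof}
Along a subsequence the translates $\phi(\cdot+a_i)$ have weak limits. Their energies sum to at most $2E_1$, and each is within $\delta_0$ of a hedgehog in $L^2$. Take $G$ Lipschitz with $G(1)=0$ in (\ref{deg}). This shows that $Q$ is continuous along $L^2$-convergent sequences of bounded energy. For small $\delta_0$ both limits thus have $Q=1$, and by Proposition \ref{hh} they are hedgehogs centred near $0$. They exhaust the energy, so $\nabla\phi$, $u$ and $q$ differ from the corresponding sums by $o(1)$ in $L^2$.

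It remains to control $\phi_3$ far from the centres. There, for small $\delta_0$, we have $\phi_3>0$ on at least half of each unit square $\square$. We use $1-\phi_3\le|u|^2+2(\phi_3)_-$ and Poincar\'e's inequality for $(\phi_3)_-$ to get
\begin{equation}\label{poinc}
\int_\square|\phi-e_3|^2\le CE_0(\phi;\square).
\end{equation}
Summing over squares completes the proof.
\end{proof}

\subsection{The tails}

The far field of a hedgehog is the dipole
\[
\hat v_i=-pe^{i\alpha_i}(\partial_1+i\partial_2)K_0(|\x-a_i|).
\]
Since $(1-\Delta)K_0=2\pi\delta$, pairing the source of one dipole with the field of the other gives the interaction of \cite{PSZ}:
\begin{equation}\label{dip}
\int\hat v_2\cdot(1-\Delta)\hat v_1=\mu W(D).
\end{equation}
We need this interaction as a lower bound for general fields, with a remainder that controls the radiation.

\begin{lemma}\label{tail}
Assume (\ref{close}), $E_0(\phi)\le2E_1+C\eps$ and $d-C\le D\le Cd$. Then:

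(i) $E_0(\phi;\Omega_r)\le Ce^{-r}$ for $r\le d/3$, and $\int_{|\x-a_i|<d/3}q=4\pi+O(e^{-d/3})$.

(ii) On $\Omega_{d/3}$ we have $u=v_1+v_2+z$, where $\Delta v_i=v_i$ for $|\x-a_i|>d/3$, and
\[
|v_i-\hat v_i|+|\nabla(v_i-\hat v_i)|\le o(1)K_0(|\x-a_i|)\quad\text{for }|\x-a_i|\ge d/3+1 .
\]

(iii) With $\rho=\frac12\|z\|_{H^1(\Omega_{d/3})}^2+N(\phi;\Omega_{d/3})$,
\[
E_0(\phi)\ge2E_1-\mu W(D)+\rho-o(\eps).
\]
\end{lemma}

\begin{proof}
Let $v$ be a decaying solution of $\Delta v=v$ outside a disc of radius $R\ge1$. Interior estimates and the maximum principle, applied to $v$ and its derivatives, give
\begin{equation}\label{max}
|v|+|\nabla v|\le C\sqrt R\,e^R\,\|v\|_{L^2(R<r<R+2)}\,K_0(r)\qquad(r\ge R+1).
\end{equation}
Fix a large $L$. Take radii $r_0<\dots<r_n=d/3$ with $r_{k+1}=\frac54r_k$ and $L\le r_0<\frac54L$. We prove by induction that
\begin{equation}\label{ind}
E_0(\phi;\Omega_{r_k-3})\le e^{-1.8r_k}.
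\end{equation}
For $k=0$ and large $d$ this follows from (\ref{close}) and the decay of the hedgehog.

Assume (\ref{ind}) and put $R=r_k$. By (\ref{poinc}) and averaging, there are discs $B_i$ about $a_i$, with radii in $(R-1,R)$, such that $\|\phi-e_3\|_{H^1(\partial B_i)}\le Ce^{-0.9R}$. Let $v_i^k$ be the decaying solution of $\Delta v=v$ outside $B_i$ with boundary value $u$. Its $H^{3/2}$ norm is at most $Ce^{-0.9R}$, with $C$ independent of the radius. The same bound follows in $L^\infty$ and $W^{1,4}$.

Define $\phi^i$ to be $\phi$ in $B_i$ and $(v_i^k,\sqrt{1-|v_i^k|^2})$ outside. Then $N(\phi^i;B_i^c)\le Ce^{-3.6R}$. The charge of $\phi^i$ is close to $1$ and so equals $1$. Hence $E_0(\phi^i)\ge E_1$.

Let $u^i$ be the planar part of $\phi^i$, and put $z^k=u-u^1-u^2$. The function $u-u^i$ vanishes in $B_i$ and $u^i$ solves the linear equation outside, so $\langle u^i,u-u^i\rangle=0$. Expanding $\|u\|^2$ gives the exact identity
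\begin{equation}\label{id}
\begin{split}
E_0(\phi)={}&\sum_i\big(E_0(\phi^i)-N(\phi^i;B_i^c)\big)-\langle u^1,u^2\rangle\\
&+\tfrac12\|z^k\|^2+N(\phi;(B_1\cup B_2)^c).
\end{split}
\end{equation}
Take a cut-off $\chi$ which is $1$ for $|\x-a_1|\le0.4d$ and $0$ beyond $0.45d$, with $|\nabla\chi|\le C/d$. Since $\langle u^1,(1-\chi)u^2\rangle=\langle\chi u^1,u^2\rangle=0$,
\begin{equation}\label{flux}
\langle u^1,u^2\rangle=\int\big(v_2^k\cdot\partial_jv_1^k-v_1^k\cdot\partial_jv_2^k\big)\partial_j\chi .
\end{equation}
We also have
\begin{equation}\label{conv}
\frac1d\int K_0(|\x-a_1|)K_0(|\x-a_2|)=\frac{\pi DK_1(D)}d\le CW(D).
\end{equation}
By (\ref{max}), $|v_i^k|+|\nabla v_i^k|\le C\sqrt R\,e^{0.1R}K_0$. Since $d\ge3R$, it follows that $|\langle u^1,u^2\rangle|\le CRe^{-2.8R}$. Then (\ref{id}) gives
\begin{equation}\label{zk}
\|z^k\|^2+N(\phi;\Omega_R)\le CRe^{-2.8R}.
\end{equation}
Hence $E_0(\phi;\Omega_{r_{k+1}-3})\le CR(e^{-2.3R}+e^{-2.8R})\le e^{-2.25R}$ if $L$ is large. This closes the induction and proves (i), the charge estimate coming from $Q(\phi^i)=1$ at the last step.

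On the annulus $r_{k+1}<|\x-a_1|<r_{k+1}+2$ we have
\[
v_1^{k+1}-v_1^k=z^k-z^{k+1}+v_2^k-v_2^{k+1}.
\]
The right side has $L^2$ norm at most $C\sqrt{r_k}\,e^{-1.4r_k}$ there. By (\ref{max}), the left side and its gradient are at most $Cr_ke^{-0.15r_k}K_0$ further out. In the same way (\ref{close}) and (\ref{zk}) bound $v_1^0-\hat v_1$ and its gradient by $(CLe^{-0.4L}+o(1))K_0$. Put $v_i=v_i^n$ and $z=z^n$; these can be chosen independently of $L$. Summing over $k$, and letting $L\to\infty$ after $d\to\infty$, proves (ii).

By (ii) and (\ref{conv}), replacing $v_i$ by $\hat v_i$ in (\ref{flux}) costs $o(\eps)$. Green's formula and (\ref{dip}) then give $\langle u^1,u^2\rangle=\mu W+o(\eps)$. At the last step $N(\phi^i;B_i^c)\le Ce^{-1.2d}=o(\eps)$, so (\ref{id}) proves (iii).
\end{proof}

\begin{lemma}\label{data}
Add the stereographic coordinates $u/(1+\phi_3)$ of two hedgehogs centred at $a_i^0$, with $\mu=1$. The resulting field is Lipschitz and prepared.
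\end{lemma}

\begin{proof}
Let $B_i$ have radius $d/3$. Translation of the stereographic coordinate is a smooth action on $S^2$. In $B_i$ the field therefore differs from the $i$th hedgehog by $O(e^{-2d/3})$ in $W^{1,\infty}$. Outside both discs, $u$ is the sum of the two planar parts up to cubic terms. This gives the Lipschitz bound and the first part of (\ref{prep}). It also gives the obstruction energy up to $o(\eps)$.

We compute $E_0$ modulo $O(d^2e^{-4d/3})$. A hedgehog is a critical point, so its first variation in $B_i$ is a boundary term. Thus
\[
E_0-2E_1=\oint_{\partial B_1}\hat v_2\cdot\partial_r\hat v_1+\oint_{\partial B_2}\hat v_1\cdot\partial_r\hat v_2+\langle\hat v_1,\hat v_2\rangle_{\Omega_{d/3}} .
\]
Integrating the last term by parts leaves $\oint_{\partial B_2}(\hat v_1\cdot\partial_r\hat v_2-\hat v_2\cdot\partial_r\hat v_1)$. By (\ref{dip}) this equals $-W(d)$.
\end{proof}

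\subsection{The binding energy during the motion}

Consider a solution with prepared data. It satisfies $E_0(\phi(t))\le2E_1+C\eps$. Choose a time grid on which $\phi$ moves by less than $1/d$ in $L^2$ per step, and apply Lemma \ref{core} from each node to the next. Successive parameters differ by $o(1)$. Interpolation gives continuous $a(t),\alpha(t)$ satisfying (\ref{close}) for as long as $D\ge d/2$, with $a(0)=a^0+o(1)$.

Define the excess energy
\[
\xi=\big(\mathcal H(a^0)-\mathcal H(a)\big)/\eps .
\]
By (\ref{close}), $E_\Gamma=E_0+\Gamma(U(a_1)+U(a_2))+o(\eps)$. So, while $d-C\le D\le Cd$, Lemma \ref{tail} gives
\begin{equation}\label{exc}
(1-\mu)W(D)+\rho+\El\le\eps\,(\xi+o(1))\le C\eps .
\end{equation}
It also gives
\begin{equation}\label{far}
E_0(\phi;\Omega_r)\le C(e^{-2r}+\rho)\qquad(r\ge d/3+1).
\end{equation}

\section{Angular momentum}

\subsection{The torque of the obstruction}

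The angular momentum is $J=l+m$, with $l=\frac12\int|\x|^2q$ and $m=\int(\phi_3-1)$. The argument of \cite{PT} gives its balance law.

\begin{proposition}\label{torque}
Suppose that $\El=0$ on a time interval, that $|\x|^2q$ is integrable at its end points, and that $|\x||u||\nabla u|$ is integrable in space-time. Then $m$ is constant and
\[
[J]=\frac\Gamma2\iint w\,(x\partial_y-y\partial_x)|u|^2 .
\]
For the half-strip the integrand in time is
\begin{equation}\label{tq}
\frac\Gamma2\int_{-\infty}^0x\big(|u|^2(x,\tfrac b2)-|u|^2(x,-\tfrac b2)\big)dx-\frac\Gamma2\int_{-b/2}^{b/2}y\,|u|^2(0,y)\,dy .
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi$ be a cut-off on the scale $L$, and take $\eta=\chi e_3$ and $\psi=\chi|\x|^2/2$. Then $\mathcal A(\eta)=O(1/L)$. The matrix $\nabla X$ is bounded, and it is antisymmetric where $\chi=1$. Dominated convergence as $L\to\infty$ gives the first two claims. The divergence theorem gives (\ref{tq}).
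\end{proof}

Nothing here restricts the shape of the skyrmions or the size of their oscillations. The additional term proposed in \cite{CZ2} is therefore absent. In the formula for $\dot l_{obs}$ printed there, the end face has the wrong sign relative to the two long edges. Integrating that formula by parts and adding (\ref{tq}) gives
\begin{equation}
\dot l+\dot l_{obs}=-\frac\Gamma2\int_{-b/2}^{b/2}y^2\,\partial_y(\phi_3^2)(0,y)\,dy .
\end{equation}
This residual can be appreciable when a skyrmion passes the end of $S$. It is a possible source of the reported spikes, although we cannot tell which formula was used in the simulations.

\subsection{The moments of the pair}

For the rest of this section we consider a solution with prepared data, on a $\tau$-interval of length at most $Cd$ on which $d-C\le D\le Cd$. Let $s_i$ be the distance from $a_i$ to the support of $w$, and let $s=\min(s_1,s_2)$.

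Our test functions satisfy $|\nabla^j\psi|\le C_jd^{1-j}$ for $j\ge0$. For these, (\ref{close}), Lemma \ref{tail}(i), the bound $|q|\le\frac12|\nabla\phi|^2$ and the radial symmetry of $q_i$ give
\begin{equation}\label{mom}
\int\psi q=4\pi\big(\psi(a_1)+\psi(a_2)\big)+o(1).
\end{equation}

\begin{lemma}\label{glob}
If $|a_i|\le Cd$, then
\begin{equation}\label{globe}
\big|[a_1+a_2]\big|+\frac1d\Big|\big[|a_1|^2+|a_2|^2\big]\Big|\le C\int\Big(\frac{|\xi|}d+e^{-s}\Big)d\tau+o(1).
\end{equation}
For the half-strip, if also $|a_i|\ge d/2-C$, then $|[y_1+y_2]|\le Cd^{-1}\int|\xi|\,d\tau+o(1)$.
\end{lemma}

\begin{proof}
In (\ref{w2}) take $\psi=\chi x$, $\chi y$ and $\chi|\x|^2/2d$. Here $\chi$ varies on the scale $d$ and equals $1$ within distance $d$ of both centres. The first integrand in (\ref{B}) vanishes where $\chi=1$. By (\ref{exc}) and (\ref{far}), its integral and the term with $\El$ are at most $C\eps(|\xi|+o(1))/d$. By Lemma \ref{tail}(i), the obstruction term is at most $C\eps(e^{-s}+e^{-d/3})$. Now use (\ref{mom}).

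For $\psi=\chi y$ the obstruction term is $\frac\Gamma2\oint_{\partial S}|u|^2X\cdot n$. The field $X$ is tangent to the long edges where $\chi=1$. The trace inequality and Lemma \ref{tail}(i) bound the rest by $C\eps e^{-d/3}$.
\end{proof}

\subsection{Skyrmion oscillations and the force on one skyrmion}

The stress around one skyrmion contains a cross term between its tail and the oscillating remainder $z$. The energy estimate allows this term to be exponentially larger than the force we are looking for. The main point of the next proof is that it is, to sufficient accuracy, the time derivative of a small quantity.

\begin{lemma}\label{force}
Suppose that $a_i$ stays within distance $C$ of a fixed point. Then
\begin{equation}\label{f1}
\big|[a_i]\big|\le C\int\Big(\frac W\eps+\frac{|\xi|}d+e^{-s_i}\Big)d\tau+o(1).
\end{equation}
If the $\tau$-interval has bounded length, then
\begin{equation}\label{f2}
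[a_i]=\int\Big(-\frac\mu\eps\nabla_i^\perp W(D)+g\nabla^\perp U(a_i)\Big)d\tau+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Take $i=1$, call the fixed point $\x_0$, and put $r=|\x-\x_0|$. Let $\psi=\chi\,\mathbf k\cdot(\x-\x_0)$, where $\mathbf k$ is a unit vector and $\chi$ falls from $1$ to $0$ on $A=\{0.4d\le r\le0.45d\}$. Then $X=\mathbf k^\perp$ for $r\le0.4d$. By (\ref{mom}), $[\int\psi q]=4\pi\mathbf k\cdot[a_1]+o(1)$.

\emph{Step 1: the forces.} By (\ref{close}), the obstruction term of $\mathcal B(\psi)$ is $\Gamma\mathbf k\cdot\nabla^\perp U(a_1)+o(\eps)$. By Lemma \ref{tail}(i) it is also at most $C\eps(e^{-s_1}+e^{-d/3})$.

For divergence-free $X$ put
\begin{equation}\label{sig}
\begin{split}
\Sigma_X(F,G)&=\int(\partial_jF\cdot\partial_kG+\partial_kF\cdot\partial_jG)\,\partial_jX_k\\
&=\langle F,X\cdot\nabla G\rangle+\langle G,X\cdot\nabla F\rangle .
\end{split}
\end{equation}
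The other term of $\mathcal B(\psi)$ is an integral over $A$, and it equals
\[
\tfrac12\Sigma_X(v_1,v_1)+\Sigma_X(v_1,v_2)+\Sigma_X(v_1,z)+\tfrac12\Sigma_X(v_2+z,v_2+z)+\tfrac12\Sigma_X(\phi_3,\phi_3).
\]
The first summand is $\langle v_1,(X-\mathbf k^\perp)\cdot\nabla v_1\rangle=0$. Since $\|v_2\|_{H^1(A)}\le Ce^{-0.55d}$, the last two are at most $C\eps(|\xi|+o(1))/d$, and so is the term with $\El$ in (\ref{w2}).

In the second summand we replace $v_i$ by $\hat v_i$, at a cost of $o(1)W(D)$ by (\ref{conv}). By (\ref{sig}) and (\ref{dip}),
\[
\Sigma_X(\hat v_1,\hat v_2)=\int(\mathbf k^\perp\cdot\nabla\hat v_2)\cdot(1-\Delta)\hat v_1=-\mu\,\mathbf k\cdot\nabla_1^\perp W(D).
\]
Both claims now follow if the third summand contributes $o(1)$ after integration in $t$.

\emph{Step 2: the equation away from the cores.} Let $F$ be a complex test function supported in $\Omega_R$, with $R\ge0.34d$ and support of diameter at most $Cd$. Use $\eta=(-iF,0)$ in (\ref{w1}). The difference $\mathcal A(\eta)-\langle u,F\rangle$ pairs $F$ or $\nabla F$ with
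\[
(1-\phi_3)\nabla u,\quad u\nabla\phi_3,\quad q\nabla u,\quad(1-\phi_3)u,\quad\Gamma w\phi_3u .
\]
By (\ref{poinc}), (\ref{exc}) and (\ref{far}), on a $t$-interval $[t_0,t_1]$ of length at most $1$,
\begin{equation}\label{lin}
\Big[\int iu\cdot F\Big]=\int\langle u,F\rangle\,dt+O\big(\|F\|_{C^1}(e^{-2R}+\eps)\big).
\end{equation}
Moreover $\langle u,F\rangle=\langle z,F\rangle$ at each time, because the $v_i$ solve the linear equation. Recall also that $\|z\|_{H^1(\Omega_{d/3})}\le C\sqrt\eps$.

\emph{Step 3: the tail varies slowly.} In (\ref{lin}) take for $F$ a fixed radial bump, times $1$ or $i$, centred at any point with $r=0.35d$. The average of $[u]$ against this bump is $O(\sqrt\eps)$. The same holds for $z$ and $v_2$, and hence for $[v_1]$. A solution of $\Delta v=v$ is a fixed multiple of such an average, so $|[v_1]|\le C\sqrt\eps$ on that circle. The maximum principle and interior estimates give
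\begin{equation}\label{slow}
|\nabla^j[v_1]|\le C\sqrt\eps\,e^{-(r-0.35d)}\qquad(r\ge0.4d,\ j\le2).
\end{equation}

\emph{Step 4: the cross term.} Let $\tilde\chi$ fall from $1$ to $0$ on $0.55d\le r\le0.6d$, and put
\[
\tilde X=\nabla^\perp\big((\chi-\tilde\chi)\,\mathbf k\cdot(\x-\x_0)\big).
\]
This field is supported in $\{0.4d\le r\le0.6d\}\subset\Omega_{0.4d-C}$, and $\nabla\tilde X=\nabla X$ for $r\le0.55d$. Write $\simeq$ for equality up to $O(e^{-1.04d})$. For $t\in[t_0,t_1]$, (\ref{sig}) and (\ref{slow}) give
\[
\Sigma_X(v_1,z)\simeq\Sigma_{\tilde X}(v_1,z)=\langle z,\tilde X\cdot\nabla v_1\rangle\simeq\langle u,\tilde X\cdot\nabla v_1(t_0)\rangle .
\]
The form $\omega(F,G)=\int iF\cdot(\tilde X\cdot\nabla G)$ is symmetric. By (\ref{lin}), the time integral of the last expression is $\omega([u],v_1(t_0))+O(e^{-1.2d})$. Put $P=\omega(u-\frac12v_1,v_1)$. Then $P=o(1)$, and
\[
[P]=\omega([u],v_1(t_0))+\omega\big((z+v_2)(t_1),[v_1]\big)+\tfrac12\omega([v_1],[v_1]).
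\]
By (\ref{slow}) and $|v_2|\le Ce^{r-d}$, the last two terms are $O(e^{-1.04d})$. So on each unit interval the third summand integrates to $[P]+O(e^{-1.04d})$. There are $O(d/\eps)$ such intervals and the increments of $P$ telescope. The total is $o(1)$.
\end{proof}

The integrand in (\ref{f2}) is bounded. Stopping at the first exit from a large disc shows that, on bounded $\tau$-intervals, the hypothesis of Lemma \ref{force} holds automatically.

\section{The trajectories}

\subsection{A general obstruction}

\begin{proof}[Proof of Theorem \ref{T1}]
Along (\ref{ode}), $\mathcal H$ is constant and the separation changes at a bounded rate in $\tau$. While $|a-R|\le1$ we therefore have $D=d+O(1)$ and $|\xi|\le C|a-R|$. By (\ref{exc}), $1-\mu\le C|a-R|+o(1)$. Subtracting (\ref{ode}) from (\ref{f2}) gives
\[
|a-R|(\tau)\le C\int_0^\tau|a-R|+o(1).
\]
Gronwall's inequality gives $a-R=o(1)$ up to $\tau=T$, and hence $\mu=1+o(1)$.
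\end{proof}

\subsection{Repeated encounters with the half-strip}

\begin{proof}[Proof of Theorem \ref{T2} and the first part of Theorem \ref{T3}]
Here $U(a_i^0)=o(1)$, so $\xi=W/\eps-\Lambda+o(1)$. Put $\nu=\mu W/\eps$. By (\ref{exc}),
\begin{equation}\label{nu}
\Lambda-o(1)\le\nu\le W/\eps=\Lambda+\xi+o(1).
\end{equation}
Fix $\Lambda_0\in(0,1)$, and stop at $\tau=Td$ or when $\Lambda$ first equals $\Lambda_0$. We claim that, for any $g$,
\[
\Theta=|\xi|+|a_1+a_2+(D-d,0)|=o(1)
\]
up to this time. By continuity we may assume $\Theta\le\Lambda_0/2$ while proving it. Then $D=d+O(1)$ and $W/\eps=e^{d-D}+o(1)$, and both centres are within $O(1)$ of the circle $|\x|=d/2$.

Near this circle $\nabla^\perp U$ is radial up to $o(1)$. So (\ref{f2}) gives
\begin{equation}\label{ang}
\tfrac d2[\theta]=\int\nu\,d\tau+o(1)
\end{equation}
on unit intervals. By (\ref{nu}) the skyrmions advance round the circle at a rate bounded above and below. There are thus at most $C$ encounters with $S$, and the total time with $s\le\ell$ is at most $C(1+\ell)$.

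Fix a large $L$. A \emph{passage} begins when a skyrmion near $(-d/2,0)$ reaches height $L$, and ends when it first reaches $-L$. We call the remaining intervals \emph{flights}. The constants below do not depend on $L$.

During a flight $U(a_i)\le Ce^{-L}$ and $\int e^{-s}d\tau\le CLe^{-L}$. Also
\[
\frac{|a_1|^2+|a_2|^2}d=\frac{D^2+|a_1+a_2|^2}{2d}=D-\frac d2+o(1).
\]
Thus (\ref{globe}) controls the changes in both $D$ and $a_1+a_2$. For a flight starting at $\tau_1$ we get
\[
\Theta(\tau)\le C\Theta(\tau_1)+CLe^{-L}+\frac Cd\int_{\tau_1}^\tau\Theta+o(1).
\]
Since $\tau\le Td$, Gronwall's inequality gives $\Theta(\tau)\le C\Theta(\tau_1)+CLe^{-L}+o(1)$.

A passage, say of the first skyrmion, lasts at most $CL$. By (\ref{f2}), along a subsequence the translated paths converge uniformly and $\nu$ converges weakly. With a prime for $d/d\tau$ on the coordinates, the limits satisfy
\begin{equation}\label{lim}
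x_1'=-g\bar U'(y_1),\qquad y_1'=-\nu,\qquad x_2'=0,\qquad y_2'=\nu .
\end{equation}
In the limit $D'=-x_1'$, so the second term of $\Theta$ is constant. By (\ref{nu}),
\[
|\xi'|=\big|g\bar U'(y_1)(\nu-e^{d-D})\big|\le|g\bar U'(y_1)|\,|\xi| .
\]
As $\nu\ge\Lambda_0$, we have $\int|\bar U'(y_1)|\,d\tau\le\|\bar U'\|_1/\Lambda_0$. A passage therefore multiplies $\Theta$ by at most a constant, up to $o(1)$.

Combining the flights and passages gives $\limsup_{d\to\infty}\sup\Theta\le CLe^{-L}$. Since $L$ is arbitrary, the claim follows.

The claim gives the first two formulae of (\ref{orbit}), and $\nu=\Lambda+o(1)$. The third follows by summing (\ref{ang}), because $\int|\Lambda-1|\,d\tau\le C$. Together with (\ref{lim}) these give (\ref{cross}).

Suppose that $g>-g_c$. Only one skyrmion is near $S$ at a time and $0\le U\le\bar U$. If $\Lambda_0<\inf(1+g\bar U)$, the value $\Lambda_0$ is never reached. This proves Theorem \ref{T2}.

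Suppose that $g\le-g_c$, and let $\tau_0$ be the first time at which $y_1=y_*+1$. For any fixed $T'$, the function $1+g\bar U(Y)$ has a positive infimum on $(-\infty,T']$. Choose $\Lambda_0$ below it. Then the claim applies up to $\tau_0+T'$, and the formula for $\theta$ gives $\tau_0=\pi d/4+o(d)$.
\end{proof}

\subsection{Motion along the edge}

\begin{proof}[Proof of (\ref{run})]
Put
\[
\Theta_*=|y_1-y_*|+|a_2-(d/2,-y_*)|+W/\eps .
\]
Given $\delta>0$, what we have proved supplies a fixed $T'$ such that $\Theta_*\le\delta$ at $\tau_1=\tau_0+T'$, for large $d$. We continue while $\Theta_*$ stays below a small constant, chosen in terms of $\sigma$ and independently of $\delta$.

By (\ref{f2}), on each unit interval $x_1$ changes by $-\sigma+O(\sup\Theta_*)+o(1)$ and $a_2$ changes by $O(\sup\Theta_*)+o(1)$. So $D$ grows at a rate between $\sigma/2$ and $2\sigma$. Hence $D\le Cd$ and $W/\eps\le C\delta e^{-\sigma(\tau-\tau_1)/2}$. Since $1+g\bar U(y_*)=0$, we also have $|\xi|\le C\Theta_*+o(1)$.

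Apply (\ref{f1}) to $a_2$, and the last statement of Lemma \ref{glob} to $y_1+y_2$. This gives
\[
\Theta_*(\tau)\le C\delta+\frac Cd\int_{\tau_1}^\tau\Theta_*+o(1).
\]
So $\Theta_*\le C\delta+o(1)$, and for small $\delta$ this persists up to $\tau=Td$. Since $\delta$ is arbitrary, the formulae for $y_1$ and $a_2$ follow. Summing the increments of $x_1$ gives the remaining one.
\end{proof}

\section{Conclusion}

At large separation, the scattering of the pair on a half-strip of given width depends only on the ratio $g$ of the obstruction strength to the binding energy. A barrier contracts the pair and hastens the crossing, and a shallow hole does the opposite. A hole deeper than (\ref{crit}) separates the skyrmions, carrying one along its edge and leaving the other at rest. These effects were observed in \cite{CZ2}. Here they follow from the field equation, with explicit trajectories.

The torque of the obstruction accounts for the whole change in angular momentum. This balance is also what keeps the separation under control between encounters, so that the pair can be followed through many revolutions.

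The theorems are asymptotic and give no rate of convergence. They therefore provide no error bound at the separations $4\le d\le6$ of the simulations. The drift of the orbit seen there is $o(1)$ per revolution in our limit, and we have not computed it. We have not treated fixed $\Gamma$, times beyond $O(d/\eps)$, or the uniqueness of solutions.

\section{Appendix: Analytical procedures}

\subsection{Construction of solutions}

We prove Proposition \ref{ex}. First note that the energy bounds $\|\phi-e_3\|_2$. Indeed, the embedding $W^{1,1}\subset L^2$, applied to a cut-off function of $\phi_3$, bounds the area of $\{\phi_3<0\}$.

Let $E^\delta=E_\Gamma+\frac\delta2\|\nabla^3\phi\|_2^2$, on the Hilbert manifold of unit fields with $\phi-e_3\in H^3$. By mollifying and projecting the Lipschitz datum, we obtain data converging to it for which $E^\delta\to E_\Gamma(\phi(0))$ as $\delta\to0$. For $\beta>0$ require, for all tangent $\zeta\in H^3$,
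\begin{equation}\label{reg}
\int(\phi\times\partial_t\phi-\delta\,\partial_t\phi)\cdot\zeta-\beta(\partial_t\phi,\zeta)_{H^3}=dE^\delta[\zeta].
\end{equation}
By the Lax-Milgram lemma this defines a smooth vector field on the manifold. Along its flow $dE^\delta/dt=-\delta\|\partial_t\phi\|_2^2-\beta\|\partial_t\phi\|_{H^3}^2$. The solution thus has an $H^3$ limit at any finite time, and so is global.

Let $\beta\to0$. A subsequence converges in $H^2_{\rm loc}$, locally uniformly in time. For $\zeta=\phi\times\eta$ the term quadratic in $\nabla^3\phi$ cancels, so we can pass to the limit. Every tangent field has this form. We obtain (\ref{reg}) with $\beta=0$ for almost every $t$, together with the energy inequality and $\delta\iint|\partial_t\phi|^2\le C$.

Now test with $\zeta=\eta-(\eta\cdot\phi)\phi$. Since $|\phi|=1$, each component of $\phi\cdot\nabla^3\phi$ is a sum of terms $\partial\phi\cdot\partial^2\phi$ and lies in $H^1$. One integration by parts gives $|\int\nabla^3\phi\cdot\nabla^3\eta|\le C(t,\delta)\|\eta\|_{H^2}$. Thus $\phi-e_3\in H^4$ for almost every $t$, and $\zeta=X\cdot\nabla\phi$ is admissible.

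The laws for $\int\phi\cdot\eta$ and $\int\psi q$ therefore hold, with extra terms containing $\delta$. After integration in time the damping terms are $O(\sqrt\delta)$. Terms with only one factor $\nabla^3\phi$ tend to zero by interpolation. The term $\int\nabla^3\phi\cdot(X\cdot\nabla)\nabla^3\phi$ vanishes. What remains is at most $C\|\nabla X\|_\infty\,\delta\|\nabla^3\phi\|_2^2$.

Call these solutions $\phi^\delta$ and let $\delta\to0$. The first law gives equicontinuity in time in the sense of distributions. So a subsequence converges in $L^2_{\rm loc}$ at every time to a field $\phi$, and $\nabla\phi^\delta$ and $q^\delta$ converge weakly. The energy inequality gives
\[
\limsup\big(\|\nabla(\phi^\delta-\phi)\|_2^2+\lambda\|q^\delta-q\|_2^2+\delta\|\nabla^3\phi^\delta\|_2^2\big)\le2\El(t).
\]
This bounds the remaining $\delta$ term, and also the failure of the products $q\nabla\phi$ and $\partial_j\phi\cdot\partial_k\phi$ to converge. Fatou's lemma gives (\ref{w1}) and (\ref{w2}). By (\ref{w1}), each spatial mollification of $\phi$ is Lipschitz in time with values in $L^2$. The bound on $\nabla\phi$ then makes $\phi$ continuous in $L^2$. \qed

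\subsection{The single skyrmion}

We prove Proposition \ref{hh}. Existence theorems for planar Skyrme energies are given in \cite{LY,LZ}. Uniqueness and symmetry of chiral skyrmions were proved by calibration in \cite{DMSS}. We use rearrangement.

For a non-increasing, locally absolutely continuous $f$ with $f(0)=\pi$ and $f(\infty)=0$, we use the local notation
\[
s=r^2,\quad c=\cos f,\quad V=1-c^2,\quad h=\frac{\sin f}r,\quad q=2\frac{dc}{ds}=h|f'|,\quad\kappa=\frac{|f'|}h=\frac{sq}V .
\]
Put
\[
I(f)=4\pi+\frac\pi2\int_0^\infty\big((|f'|-h)_+^2+\lambda q^2+V\big)\,ds .
\]
If $\kappa\ge1$, this is the energy of the hedgehog with profile $f$.

\emph{Step 1: reduction to $I$.} Let $\phi$ have $Q=1$, and let $f$ be the symmetric decreasing rearrangement of $F=\arccos\phi_3\in H^1$. Push forward by $\phi_3$ the measures with densities $|\nabla F|^2$, $|\nabla\phi|^2-|\nabla F|^2$ and $q(\phi)^2$. Denote the densities of their absolutely continuous parts by $2\pi k$, $2\pi\tilde k$ and $j$. For almost every $c$, the area of $\{\phi_3<c\}$ is $\pi s$ and its derivative is $2\pi/q$.

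By (\ref{deg}), the charge density pushes forward to $2\pi\,dc$. Also $q(\phi)^2\le|\nabla F|^2(|\nabla\phi|^2-|\nabla F|^2)$. The Cauchy-Schwarz inequality on thin layers gives $k\tilde k\ge1$ and $j\ge2\pi q$. With the coarea formula, it also bounds the squared perimeter of $\{\phi_3<c\}$ by $4\pi^2kV/q$. The isoperimetric inequality then gives $k\ge\kappa$. Therefore
\begin{equation}\label{red}
E_0(\phi)\ge\pi\int_{-1}^1\Big(k+\frac1k+\lambda q\Big)dc+\frac\pi2\int V\,ds\ge I(f),
\end{equation}
since $k+1/k\ge2+(\kappa-1)_+^2/\kappa$.

\emph{Step 2: minimisers of $I$.} A minimising sequence is bounded in $H^1_{\rm loc}(0,\infty)$. The term $\lambda q^2$ gives $1+c\le Cr$, and the other two terms give $1-c\le C/r$ for $r\ge1$. The integrand is convex in $f'$, so a minimiser exists. Reparametrisations of $s$ preserve monotonicity. They give the du Bois-Reymond equation
\begin{equation}\label{Z}
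Z=(f'^2-h^2)_++\lambda q^2-V,\qquad\frac{dZ}{ds}=-\frac{(f'^2-h^2)_+}s .
\end{equation}
The function $Z$ is integrable in $s$ and non-increasing. Hence $Z\ge0$, and $H=sZ$ tends to zero at both ends. Also $dH/ds=\lambda q^2-V$.

Suppose that $Z$ vanishes at a point where $f>0$. Beyond it, $\kappa\le1$ and $\lambda q^2=V$, so $s^2\le\lambda V$ wherever $V>0$. This is impossible as $f\to0$. Thus $Z>0$ where $f>0$. In particular $f<\pi$ for $r>0$, and $f'$ is continuous and negative where $f>0$.

On an interval where $\kappa<1$, $Z$ is constant and
\[
\kappa=\frac{s(1-c)}{1+c}\cdot\frac{\sqrt{(Z+V)/\lambda}}{(1-c)^2}.
\]
The first factor has logarithmic derivative $2(1/\kappa-1)/V>0$ in $c$, and the second also increases. A maximal such interval must therefore extend down to $s=0$. But then $q\to\sqrt{Z/\lambda}>0$ and $\kappa\to1$ as $s\to0$, which is a contradiction. So $\kappa\ge1$, and by (\ref{red}) the hedgehog minimises $E_0$.

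Now (\ref{Z}) becomes $f'^2(1+\lambda h^2)=Z+V+h^2$. Differentiating gives the usual profile equation, which is $f''+f'/r-(1+r^{-2})f=0$ up to cubic terms. A zero of $f$ would have $Z=f'=0$, which is excluded by uniqueness for this equation. At infinity $f$ and $f'$ tend to zero. The standard asymptotics at a saddle, with variation of constants, give the stated tail with $p>0$.

\emph{Step 3: the origin.} Since $\kappa\ge1$, the function $\cot(f/2)/r$ is non-decreasing. So $h$ and $(\pi-f)/r$ have a common finite limit $h_0$ at $r=0$. By (\ref{Z}), $|f'|$ has a limit in $(0,\infty]$, and this must be $h_0$. Thus $\kappa\to1$ and $q\to h_0^2>0$. With $c$ as the variable, (\ref{Z}) and $sq=\kappa V$ give
\begin{align*}
V(\kappa+\lambda q)\kappa_c&=c(\kappa-1)(\kappa+1+2\lambda q)+2\lambda q(1+c)-cs,\\
sq_c&=V\kappa_c-2(1+c\kappa).
\end{align*}
Near $c=-1$ the first equation gives $\kappa_c\le C$, so $\kappa-1=O(1+c)$. Then $\kappa_c$ and $q_c$ are bounded. Since $\nabla\sin^2f=-2cq\,\x$, the regularity statements follow.

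\emph{Step 4: uniqueness of the profile.} As functions of $c$,
\[
s_c=\frac2q,\qquad H_c=2\Big(\lambda q-\frac Vq\Big),\qquad q^2=\frac{(H+V)/s+V}{s/V+\lambda}.
\]
Here $q$ increases with $H$ and decreases with $s$. Let $\delta s$, $\delta H$ and $\delta q$ be the differences between two distinct minimisers. The first two never vanish together. If $\delta H\ge0\ge\delta s$ at some point, then $\delta q>0$ and these signs persist. So $\delta H$ increases strictly, contradicting $H\to0$ as $c\to1$. The opposite signs are excluded in the same way. We may thus assume that $\delta s$ and $\delta H$ are positive throughout.

However, $(\delta H)_c=-M(\delta s)_c$ with $M=\lambda q^{(1)}q^{(2)}+V$. Hence
\[
\delta H=-M\,\delta s+\int_{-1}^cM_c\,\delta s\,dc .
\]
By Step 3, $M$ is Lipschitz and bounded below near $c=-1$. At a point near $-1$ where $\delta s$ equals its running maximum we get $\delta H<0$, a contradiction.

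\emph{Step 5: equality.} If $\phi$ minimises $E_0$, then $f$ is the above profile and equality holds in (\ref{red}). So $k=\kappa$, the level sets of $F$ are discs, and $F$ and $f$ have the same Dirichlet integral above each level. The theorem of Brothers and Ziemer \cite{BZ} states that a function with the same Dirichlet integral as its rearrangement is a translate of it, provided the rearrangement has non-zero gradient almost everywhere between its extreme values. Applied to the truncations of $F$, it shows that $F$ is a translate of $f$.

Since $Q=1$, we can write $u=e^{i(\vartheta+\alpha(\x))}\sin f$ with $\alpha$ single-valued. Averaging over circles gives $E_0(\phi)\ge E_1+\frac12\int\sin^2f\,|\nabla\alpha|^2$. So $\alpha$ is constant. \qed

\end{document}
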